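\documentclass[a4paper,11pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\K}{\mathsf{K}}
\newcommand{\Kf}{\mathsf{K4}}
\newcommand{\Km}{\mathsf{K4}^{m+1}_{1}}
\newcommand{\Sf}{\mathsf{S4}}
\newcommand{\Int}{\mathsf{Int}}
\newcommand{\KF}{\mathsf{KF}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\ACz}{\mathsf{AC}^0}
\newcommand{\Dia}{\Diamond}
\newcommand{\up}{{\uparrow}}
\newcommand{\sup@}{}
\newcommand{\Sup}{{\Uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\onto}{\twoheadrightarrow}
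\newcommand{\conto}{\twoheadrightarrow_c}
\newcommand{\gi}{\gamma_{\mathrm{int}}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\cl}{cl}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Elementarity and canonicity of stable logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stable logics are the logics of classes of frames closed under relation-preserving images. We prove that every $\Sf$-stable modal logic and every stable superintuitionistic logic is canonical and has a first-order definable class of Kripke frames. These logics turn out to be exactly the logics of rooted frames defined by positive first-order sentences. As an application, we show that a Heyting algebra, its MacNeille completion and its canonical extension have the same finite sublattices. In contrast, there are finitely axiomatizable $\K$-stable and $\Kf$-stable logics that are not even strongly Kripke complete. These results complete the solution of Problem~6.4 in [Bezhanishvili et al., 2018] and confirm a conjecture of Takahashi.
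\end{abstract}

\section{Introduction}

This paper determines over which of the standard base logics all stable logics are elementary or canonical.

A logic is \emph{elementary} if it is the logic of a first-order definable class of Kripke frames. By Fine's theorem \cite{Fine75}, such a logic is canonical, and hence strongly Kripke complete. One would like to obtain these properties from closure conditions on frames, in the way that the finite model property is obtained. For transitive \emph{subframe logics} this is not possible: they all have the finite model property \cite{Fine85}, but $\mathsf{Grz}$ is a non-canonical example.

\emph{Stable logics} \cite{BB17,BBIe16,BBI18} are defined by closure under relation-preserving images instead of subframes. They also have the finite model property, and there are continuum many of them, both above $\Sf$ and above intuitionistic logic $\Int$. Bezhanishvili, Bezhanishvili and Ilin asked whether all $M$-stable logics are elementary, for base logics $M$ such as $\K$, $\Kf$ and $\Sf$ \cite[Problem~6.4]{BBI18}. Their canonicity was open as well; see \cite[Problem~4 and Table~4.8.1]{Ilin18}.

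Two partial answers are known. On the positive side, Lauridsen \cite{Lau19} proved elementarity for the $(0,\land,1)$-stable superintuitionistic logics, the subclass of stable logics that admit structural hypersequent calculi. On the negative side, Takahashi \cite{Tak26} used circuit lower bounds to construct non-elementary $\Kf$-stable logics. He conjectured that these logics are not canonical, and he explained why his method does not directly reach $\K$ or $\Sf$.

We settle the remaining cases. In the table below, the entry marked $*$ is due to Takahashi and the others are new.

\begin{center}
\begin{tabular}{lcccc}
\toprule
Is every stable logic over the given base & $\K$ & $\Kf$ & $\Sf$ & $\Int$\\
\midrule
elementary? & no & no$^*$ & yes & yes\\
canonical? & no & no & yes & yes\\
strongly Kripke complete? & no & no & yes & yes\\
\bottomrule
\end{tabular}
\end{center}

Our main result is the positive one (Theorem~\ref{thm:main}). It gives more than was asked: over $\Sf$ and $\Int$, the class of \emph{all} Kripke frames of a stable logic is elementary, and each stable formula has an explicit first-order correspondent. It follows that the stable logics are exactly the logics of positively definable classes of rooted frames (Theorem~\ref{thm:positive}).

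The proof rests on a local-to-global principle for order-preserving surjections onto a finite rooted preorder $F$ (Theorem~\ref{thm:local}). Choose one point of a preorder $X$ for each point of $F$. If this choice extends to an order-preserving map on every small subset of $X$, then $X$ maps onto $F$. The surjection need not extend the original choice. Intuitively, large obstructions to extending the choice contain large antichains, and we can escape them by moving the chosen points up into those antichains.

The method also applies to completions. A finite lattice is \emph{MacNeille transferable} for a class of lattices if it embeds into a member of the class whenever it embeds into the MacNeille completion of that member. This notion was introduced in \cite{BHIL18} in connection with stable logics, and was established there for certain finite lattices and certain classes of Heyting algebras. We prove that \emph{every} finite distributive lattice is MacNeille transferable for \emph{all} Heyting algebras (Corollary~\ref{cor:sublattices}). We also show that every stable variety contains the MacNeille completions of its subdirectly irreducible members (Corollary~\ref{cor:wc}). This extends to all stable logics a property known for the hypersequent subclass \cite{CGT11,Lau19}.

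Section~\ref{sec:prelim} fixes notation and recalls stable formulas. Section~\ref{sec:S4} proves the main theorem, and Section~\ref{sec:completions} treats completions. Section~\ref{sec:negative} gives the counterexamples over $\K$ and $\Kf$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Frames and logics}

Our reference for modal and superintuitionistic (si) logics is \cite{CZ97}. Modal logics are normal and unimodal, and $\KF(L)$ is the class of Kripke frames validating $L$. Frames for $\Sf$ are preorders, and frames for $\Int$ are posets. In a preorder, $\up Y$ and $\down Y$ are the upset and the downset generated by $Y$. A \emph{chain} is a possibly empty set of pairwise comparable points, and an \emph{antichain} is a set of pairwise incomparable points. The \emph{width} of a set is the supremum of the sizes of its antichains. By Dilworth's theorem \cite{Dil50}, a possibly infinite preorder of finite width at most $w$ can be partitioned into $w$ chains.

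A \emph{modal space} is a Stone space with a relation $R$ such that $R[x]$ is closed for each point $x$ and $R^{-1}[U]$ is clopen for each clopen $U$. An \emph{Esakia space} is a modal space whose relation is a partial order. Valuations take clopen values, which must be upsets in the intuitionistic case. A closed upset of a space is again a space, and it validates every formula valid in the whole space.

A logic $L$ is \emph{canonical} if the underlying Kripke frame of every space validating $L$ validates $L$. A modal logic $L$ is \emph{strongly Kripke complete} if every $L$-consistent set of formulas is true at some point of a model on a frame in $\KF(L)$. The si version is analogous. Elementary logics are canonical, and canonical logics are strongly Kripke complete \cite[Chapter~10]{CZ97}.

\subsection{Stable logics and stable formulas}

A map between frames is \emph{stable} if it preserves the relation. For a finite frame $F$, we write $X\onto F$ if there is a stable surjection from $X$ onto $F$. If $X$ carries a topology, $X\conto F$ means that there is a continuous one. Thus the symbol $\onto$ never presupposes continuity.

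An extension of a modal logic $M$ is \emph{$M$-stable} if it is the logic of a class of $M$-spaces that contains every $M$-space which is a continuous stable image of one of its members. \emph{Stable si logics} are defined in the same way, using Esakia spaces.

Let $F$ be a finite frame, and take a variable $p_f$ for each $f\in F$. Let $\delta_F$ say that exactly one $p_f$ is true, and that $p_f\to\lnot\Dia p_g$ holds whenever $g$ is not a successor of $f$. Write $\Box^{\le m}\chi=\bigwedge_{i=0}^m\Box^i\chi$, and define $\Dia^{\le m}$ and $R^{\le m}$ accordingly. For rooted $F$ and $m\ge1$, put
\[
\gamma^m(F)=\lnot\Bigl(\Box^{\le m}\delta_F\land\bigwedge_{f\in F}\Dia^{\le m}p_f\Bigr),
\qquad \gamma(F)=\gamma^1(F).
\]
Up to a change of variables, these are the \emph{stable formulas} $\gamma(F,\emptyset)$ of \cite{BBIe16,BBI18} and $\gamma^m(F,\emptyset)$ of \cite{Tak25}.

For a poset $X$, let $\Up(X)$ be its lattice of upsets. If $F$ is a finite poset, taking preimages identifies the stable surjections $X\to F$ with the bounded lattice embeddings $\Up(F)\to\Up(X)$. When $X$ is a Priestley space, the continuous surjections correspond to the embeddings with clopen values. For rooted $F$, the intuitionistic stable formula of \cite{BB17} is
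\[
\gi(F)=\eta_F\to\bigvee_{P\not\subseteq Q}(p_P\to p_Q).
\]
Here $P,Q$ range over $\Up(F)$, and $\eta_F$ is the conjunction of $\lnot p_\emptyset$, $p_F$ and all formulas $p_{P\cap Q}\leftrightarrow p_P\land p_Q$ and $p_{P\cup Q}\leftrightarrow p_P\lor p_Q$.

\begin{lemma}\label{lem:refutation}
Let $F$ be finite and rooted.
\begin{enumerate}
\item A frame in which $R^{\le m}$ is transitive refutes $\gamma^m(F)$ iff $R^{\le m}[w]\onto F$ for some point $w$.
\item If $F$ is a poset, then a poset refutes $\gi(F)$ iff $\up w\onto F$ for some point $w$.
\end{enumerate}
The same holds for modal spaces and Esakia spaces, respectively, with $\conto$ in place of $\onto$.
\end{lemma}

\begin{proof}
A valuation refutes $\gamma^m(F)$ at $w$ iff the truth sets of the $p_f$ in $R^{\le m}[w]$ are the fibers of a stable surjection onto $F$. A valuation $V$ refutes $\gi(F)$ iff $P\mapsto V(p_P)\cap\up w$ is a bounded lattice embedding for some $w$. For spaces, note that the clopen sets (upsets) of a closed upset are the restrictions of the clopen sets (upsets) of the whole space.
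\end{proof}

We use the following known results. Here $\Km=\K+\Box p\to\Box^{m+1}p$, which is $\Kf$ for $m=1$.

\begin{fact}\label{fact:stable}\leavevmode
\begin{enumerate}
\item The $\Sf$-stable logics are exactly the logics $\Sf+\{\gamma(F_i):i\in I\}$ with each $F_i$ a finite rooted preorder. They have the finite model property \cite{BBI18}.
\item The stable si logics are exactly the logics $\Int+\{\gi(F_i):i\in I\}$ with each $F_i$ a finite rooted poset. They have the finite model property \cite{BB17,Ilin18}.
\item If $F$ is a finite transitive frame with a reflexive root, then $\Km+\gamma^m(F)$ is $\Km$-stable \cite[Proposition~4.13]{BBI18}, \cite[Lemma~5.15]{Tak25}.
\end{enumerate}
\end{fact}

\section{Stable logics over \texorpdfstring{$\Sf$ and $\Int$}{S4 and Int}}\label{sec:S4}

In this section we prove Theorem~\ref{thm:main}. Throughout, $(F,\preceq)$ is a finite preorder with a root $r$ and $k=|F|$ points, and $(X,\le)$ is an arbitrary nonempty preorder. A stable surjection from an upset of $X$ onto $F$ extends to $X$ by sending all other points to $r$.

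\begin{definition}
A \emph{marking} of $X$ is a tuple $\bar x=(x_f)_{f\in F}$ of points of $X$. It \emph{extends to} $Y\subseteq X$ if there is a stable map $\phi\colon Y\cup\{x_f:f\in F\}\to F$ with $\phi(x_f)=f$ for all $f$. It is \emph{$n$-consistent} if it extends to every set of at most $n$ points.
\end{definition}

Clearly $X\onto F$ iff some marking extends to $X$. We will show that $n$-consistency is enough, for an $n$ that depends only on $k$. First we prove that a sufficiently consistent marking extends to every set of bounded width. Then we move the marked points upwards, until the upset they generate can be collapsed into such a set.

The first lemma uses the least-solution argument familiar from constraint satisfaction over ordered domains \cite{JC95}. Transitivity is what bounds the length of the propagation.

\begin{lemma}\label{lem:lists}
Let $Y$ be a preorder, and let a chain $D(y)\subseteq F$ be given for each $y\in Y$. Call a stable map $\phi$ into $F$ a \emph{list map} if $\phi(y)\in D(y)$ throughout its domain. If every subset of $Y$ with at most $k$ points has a list map, then $Y$ has a list map.
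\end{lemma}

\begin{proof}
For a nonempty sequence $s=(y_1\le\dots\le y_l)$ in $Y$, let $S(s)$ be the set of last terms of the sequences $d_1\preceq\dots\preceq d_l$ with $d_i\in D(y_i)$.

We first show that $S(s)\neq\emptyset$. Put $E_0=F$ and $E_i=\up(D(y_i)\cap E_{i-1})$. Then $E_0\supseteq E_1\supseteq\dots\supseteq E_l$, and by induction $E_l=\up S(s)$. Suppose that $s$ is a shortest sequence with $E_l=\emptyset$. If $E_i=E_{i-1}$, then deleting $y_i$ does not change the final set. So all the inclusions are strict, and $l\le k$. But then a list map on $\{y_1,\dots,y_l\}$ yields an element of $S(s)$, a contradiction.

Fix $y\in Y$. The sets $S(s)$, for $s$ ending in $y$, are nonempty upsets of the finite chain $D(y)$. They are therefore linearly ordered by inclusion. Choose $s_y$ ending in $y$ such that $S(s_y)$ is smallest, and let $\phi(y)$ be a least element of $S(s_y)$. Suppose that $y\le z$, and let $s$ be $s_y$ followed by $z$. Then $\phi(z)\in S(s_z)\subseteq S(s)$, so $\phi(z)$ lies above some element of $S(s_y)$. Hence $\phi(y)\preceq\phi(z)$.
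\end{proof}

\begin{lemma}\label{lem:narrow}
Let $w\geq1$. A $k2^{kw}$-consistent marking extends to every $Y\subseteq X$ of width at most $w$.
\end{lemma}

\begin{proof}
Let $\bar x$ be such a marking. Its points are pairwise distinct. Partition the unmarked points of $Y$ into chains $C_1,\dots,C_w$. Each tuple $\bar D=(D_1,\dots,D_w)$ of chains of $F$ gives lists on $Y\cup\{x_f:f\in F\}$, namely $D(x_f)=\{f\}$ and $D(y)=D_t$ for $y\in C_t$. There are at most $2^{kw}$ such tuples.

Suppose that $\bar x$ does not extend to $Y$. By Lemma~\ref{lem:lists}, for each $\bar D$ there is a set $Z_{\bar D}$ of at most $k$ points with no list map for $\bar D$. The union $Z$ of these sets has at most $k2^{kw}$ points, so $\bar x$ has an extension $\phi$ to $Z$. The sets $D_t=\phi[Z\cap C_t]$ are chains of $F$. For this tuple $\bar D$, the map $\phi$ restricts to a list map on $Z_{\bar D}$, a contradiction.
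\end{proof}

The next lemma lets us lower the value of a map at a minimal point of its domain. We will use it again in Section~\ref{sec:completions}.

\begin{lemma}\label{lem:lower}
Let $(a_f)_{f\in F}$ be points of $X$, let $U=\up\{a_f:f\in F\}$, and let $\psi\colon U\to F$ be stable. Suppose that $H\subseteq F$ satisfies the following.
\begin{enumerate}
\item If $f\notin H$, then $\psi(a_f)=f$.
\item If $f\in H$, then $f\preceq\psi(a_f)$, and $a_g\not\le a_f$ for all $g\in F\setminus\{f\}$.
\end{enumerate}
Then $X\onto F$.
\end{lemma}

\begin{proof}
For $f\in H$, let $B_f=U\cap\down a_f$. By (2), every point of $B_f$ lies above $a_f$ and above no other $a_g$. So the sets $B_f$ are pairwise disjoint downsets of $U$. Define $\phi\colon U\to F$ to be $f$ on $B_f$ and $\psi$ elsewhere. Then $\phi(y)\preceq\psi(y)$ for all $y\in U$, and $\phi(a_f)=f$ for all $f\in F$.

Let $y\le z$ in $U$. If $z\in B_f$ for some $f\in H$, then $\phi(y)=f=\phi(z)$. Otherwise $\phi(y)\preceq\psi(y)\preceq\psi(z)=\phi(z)$. Thus $U\onto F$, and hence $X\onto F$.
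\end{proof}

We can now prove the local-to-global principle. Put
\[
w=k^22^k,\qquad N=k2^{kw}.
\]

\begin{theorem}\label{thm:local}
$X\onto F$ iff $X$ has an $N$-consistent marking.
\end{theorem}

\begin{proof}
The implication from left to right is clear. Let $\bar x$ be $N$-consistent. For $y\in X$ and $T\subseteq F$, put
\[
T(y)=\{f\in F:x_f\le y\},\qquad X_T=\{y\in X:T(y)=T\}.
\]
Note that $y\le z$ implies $T(y)\subseteq T(z)$. Call $T$ \emph{wide} if $X_T$ contains an antichain of size $k$. Let $\M$ be the family of inclusion-maximal wide sets, and let $H=\bigcup\M$.

For each $T\in\M$, choose an antichain $A_T\subseteq X_T$ of size $k$. If possible, choose it so that it has a lower bound $b_T\in X_T$, and in that case call $T$ \emph{based}. For $f\in H$, choose $T_f\in\M$ with $f\in T_f$, and choose $a_f\in A_{T_f}$. Since each $A_T$ has $k$ points, we can make these points $a_f$ pairwise distinct. For $f\notin H$, put $a_f=x_f$. In both cases $x_f\le a_f$. Let $U=\up\{a_f:f\in F\}$.

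\begin{claim}\label{claim:layers}
If $a_g\le z$ and $T(z)\subseteq T\in\M$, then $g\in H$ and $T_g=T(z)=T$.
\end{claim}

\begin{proof}
Since $x_g\le z$, we have $g\in T(z)\subseteq H$. So $T_g=T(a_g)\subseteq T(z)\subseteq T$, and $T_g$ is maximal among the wide sets.
\end{proof}

The claim has three consequences.
\begin{enumerate}
\item[(a)] If $z\in U$ and $T(z)$ is wide, then $T(z)\in\M$ and $z\in\up A_{T(z)}$.
\item[(b)] If $y\le z$ in $U$ and $T(z)\in\M$, then $T(y)=T(z)$.
\item[(c)] If $f\in H$ and $a_g\le a_f$, then $g=f$. Indeed, $g\in H$ and both points lie in the antichain $A_{T_f}$.
\end{enumerate}

Define $\pi\colon U\to X$ by
\[
\pi(z)=\begin{cases} b_{T(z)}&\text{if $T(z)\in\M$ and $T(z)$ is based},\\ z&\text{otherwise.}\end{cases}
\]
Then $T(\pi(z))=T(z)$, and $\pi(z)\le z$ by (a). The map $\pi$ is order-preserving. Indeed, let $y\le z$ in $U$. If $T(z)$ is based, then $\pi(y)=\pi(z)$ by (b). Otherwise $\pi(y)\le y\le z=\pi(z)$.

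Next we bound the width of $Y=\pi[U]$. Consider $Y\cap X_T$ for $T\subseteq F$. If $T$ is not wide, this set has width less than $k$. If $T$ is wide but not in $\M$, it is empty by (a). If $T$ is based, it has at most one point. Finally, let $T\in\M$ be not based. Then $X_T\cap\up a$ has width less than $k$ for every $a\in X_T$. By (a), the set $Y\cap X_T$ is covered by the $k$ sets $X_T\cap\up a$ with $a\in A_T$, so its width is at most $k^2$. As there are $2^k$ sets $T$, the width of $Y$ is at most $w$.

By Lemma~\ref{lem:narrow}, the marking $\bar x$ has an extension $\phi$ to $Y$. Put $\psi=\phi\circ\pi\colon U\to F$. If $f\notin H$, then $T(x_f)$ contains $f$ and so is not wide. Hence $\psi(a_f)=\phi(x_f)=f$. If $f\in H$, then $f\in T_f=T(\pi(a_f))$. Hence $x_f\le\pi(a_f)$ and $f\preceq\psi(a_f)$. Together with (c), this verifies the hypotheses of Lemma~\ref{lem:lower}. Therefore $X\onto F$.
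\end{proof}

\begin{remark}
The marked points do have to move. Let $F$ consist of a root, two incomparable points $p,q$ above it, and two incomparable points $a,b$ above both. Let $X$ consist of a root $x_r$, two incomparable points $x_p,x_q$ above it, and a long fence above both, with endpoints $x_a,x_b$. This marking is $n$-consistent if the fence has more than $n$ interior points. It does not extend to $X$, since the connected fence would have to map onto $\{a,b\}$.

The root of $F$ is also needed. A preorder maps onto the two-point antichain iff it is disconnected, which is not a first-order property.
\end{remark}

Theorem~\ref{thm:local} yields a first-order sentence. Let $I$ be the disjoint union of $F$ and $\{1,\dots,N\}$. Let $\lambda$ range over the maps $I\to F$ that are the identity on $F$, and let $i,j$ range over $I$. Put
\[
\alpha_F=\forall (v_f)_{f\in F}\ \exists v_1\dots v_N\ \bigwedge_{\lambda}\Bigl(\bigvee_{\lambda(i)\neq\lambda(j)}v_i=v_j\ \lor\bigvee_{\lambda(i)\not\preceq\lambda(j)}v_i\mathrel{R}v_j\Bigr).
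\]
This sentence says that no marking is $N$-consistent. Thus, for every preorder $X$,
\begin{equation}\label{eq:alpha}
X\models\alpha_F\quad\text{iff}\quad\text{not }X\onto F.
\end{equation}

The theorem also shows that continuity of a surjection comes for free. A \emph{Priestley preorder} is a Stone space with a preorder such that, whenever $y\not\le z$, some clopen upset contains $y$ but not $z$. Priestley spaces and $\Sf$-spaces are examples.

\begin{theorem}\label{thm:continuous}
If $X$ is a Priestley preorder and $X\onto F$, then $X\conto F$.
\end{theorem}

\begin{proof}
For a finite family $\mathcal C$ of clopen sets, let $q_{\mathcal C}\colon X\to X_{\mathcal C}$ identify the points that belong to the same members of $\mathcal C$. Put $q_{\mathcal C}(y)\le q_{\mathcal C}(z)$ iff every upset in $\mathcal C$ containing $y$ contains $z$. Then $X_{\mathcal C}$ is a finite preorder and $q_{\mathcal C}$ is a continuous stable surjection. If $\mathcal C\subseteq\mathcal C'$, then $q_{\mathcal C}$ factors through $q_{\mathcal C'}$ by a stable map. Moreover, every finite subset of $X$ is mapped isomorphically onto its image by some $q_{\mathcal C}$.

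Let $\bar x$ be a marking that extends to $X$. Let $B_{\mathcal C}$ be the set of $(y_1,\dots,y_N)\in X^N$ such that the marking $q_{\mathcal C}(\bar x)$ does not extend to $\{q_{\mathcal C}(y_1),\dots,q_{\mathcal C}(y_N)\}$. These sets are clopen and decrease as $\mathcal C$ grows. Their intersection is empty, because for each tuple some $q_{\mathcal C}$ is an isomorphism on the points $x_f$ and $y_i$. By compactness, some $B_{\mathcal C}$ is empty. Then $q_{\mathcal C}(\bar x)$ is $N$-consistent, so $X_{\mathcal C}\onto F$ by Theorem~\ref{thm:local}. Composing with $q_{\mathcal C}$ gives $X\conto F$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $L$ be an $\Sf$-stable modal logic or a stable si logic.
\begin{enumerate}
\item The class $\KF(L)$ is elementary, and $L$ is an elementary logic.
\item $L$ is canonical.
\item If $L$ is finitely axiomatizable, then $\KF(L)$ is defined by one first-order sentence. In particular, validity of $L$ on finite frames is decidable in uniform $\ACz$.
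\end{enumerate}
\end{theorem}

\begin{proof}
By Fact~\ref{fact:stable}, $L$ is Kripke complete and is axiomatized by stable formulas. By Lemma~\ref{lem:refutation} and \eqref{eq:alpha}, a preorder validates $\gamma(F)$ iff $\up v\models\alpha_F$ for every point $v$. The same holds for posets and $\gi(F)$. Relativizing the quantifiers of $\alpha_F$ to the successors of $v$ makes this a first-order condition. This proves (1).

If $L$ is finitely axiomatizable, then finitely many of its stable axioms suffice. This gives (3), since a fixed first-order sentence can be evaluated in uniform $\ACz$ \cite[Theorem~4.73]{Vol99}.

For (2), suppose that the underlying frame of an $\Sf$-space or Esakia space $X$ refutes the stable formula of $F$. Then $\up v\onto F$ for some $v$. The closed set $\up v$ is a Priestley preorder, so $\up v\conto F$ by Theorem~\ref{thm:continuous}. By Lemma~\ref{lem:refutation}, the space $X$ refutes the formula too.
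\end{proof}

We also obtain a first-order characterization of stability. A sentence is \emph{positive} if it is built from atomic formulas, $\top$ and $\bot$ using only $\land$, $\lor$, $\forall$ and $\exists$. Positive sentences are preserved by stable surjections.

\begin{theorem}\label{thm:positive}
For a modal logic $L\supseteq\Sf$, the following are equivalent.
\begin{enumerate}
\item $L$ is $\Sf$-stable.
\item $L$ is the logic of the rooted preorders satisfying some set of positive $\forall\exists$-sentences.
\item $L$ is the logic of the rooted preorders satisfying some set of positive sentences.
\end{enumerate}
The same holds for si logics, with posets in place of preorders.
\end{theorem}

\begin{proof}
A rooted preorder $X$ refutes $\gamma(F)$ iff $X\onto F$. So (1) implies (2) by Fact~\ref{fact:stable} and \eqref{eq:alpha}. Clearly (2) implies (3).

Assume (3), and let $\mathcal K$ be the class in question. Let $L'$ be axiomatized over $\Sf$ by the formulas $\gamma(F)$ for the finite rooted preorders $F\notin\mathcal K$. If $X\in\mathcal K$ refutes $\gamma(F)$, then $X\onto F$, so $F\in\mathcal K$. Hence $L'\subseteq L$. Conversely, every finite rooted frame $G$ for $L'$ lies in $\mathcal K$, because $G$ refutes $\gamma(G)$. Since $L'$ has the finite model property, $L\subseteq L'$. So $L=L'$ is $\Sf$-stable. The si case is identical.
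\end{proof}

\section{Finite sublattices of completions}\label{sec:completions}

We now apply Theorem~\ref{thm:continuous} to completions. Let $A$ be a bounded distributive lattice, identified with the lattice of clopen upsets of its Priestley space $X$. Its \emph{canonical extension} is $A^\sigma=\Up(X)$. Its \emph{MacNeille completion} $\overline A$ is the lattice of \emph{normal ideals}, that is, the sets $I\subseteq A$ with $I=I^{ul}$, where $u$ and $l$ denote the sets of upper and lower bounds. Meets in $\overline A$ are intersections, and the join of $I$ and $J$ is $(I\cup J)^{ul}$.

Suppose that $A$ is a Heyting algebra. Then so is $\overline A$, and $X$ is an Esakia space. In such a space, the downset generated by an open set is open, and consequently the closure of an upset is an upset. We use the standard description of $\overline A$ by open upsets (cf.~\cite{HB04}). For $I\subseteq A$, put $O_I=\bigcup I$. A closed upset is the intersection of the clopen upsets containing it, so $\cl O_I=\bigcap I^u$. Hence a normal ideal $I$ is determined by $\cl O_I$, and for normal ideals $I,J$ we have
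\begin{equation}\label{eq:normal}
O_{I\land J}=O_I\cap O_J,\qquad \cl O_{I\lor J}=\cl O_I\cup\cl O_J.
\end{equation}

\begin{theorem}\label{thm:transfer}
Let $D$ be a finite distributive lattice whose top element is join-irreducible. Then $D$ embeds into $A$ as a bounded lattice in each of the following cases.
\begin{enumerate}
\item $A$ is a bounded distributive lattice, and $D$ embeds into $A^\sigma$ as a bounded lattice.
\item $A$ is a Heyting algebra, and $D$ embeds into $\overline A$ as a bounded lattice.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $D=\Up(F)$, where $F$ is a finite rooted poset with $k$ points. Let $X$ be the dual space of $A$. By Theorem~\ref{thm:continuous}, it suffices to prove $X\onto F$. In case (1), this is the hypothesis.

In case (2), let $e\colon\Up(F)\to\overline A$ be the embedding, and put $O(P)=O_{e(P)}$. Then $O(\emptyset)=\emptyset$ and $O(F)=X$. By \eqref{eq:normal}, the map $O$ preserves binary intersections, and the injective map $P\mapsto\cl O(P)$ preserves binary unions. For $f\in F$ and $y\in X$, put
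\[
\Sup f=\up f\setminus\{f\},\qquad G_f=O(\up f)\setminus\cl O(\Sup f),\qquad \Lambda(y)=\{f\in F:y\in\cl G_f\}.
\]
Each $G_f$ is nonempty, since otherwise $\cl O(\up f)=\cl O(\Sup f)$. We have $O(\up f)\subseteq G_f\cup\cl O(\Sup f)$, so induction on $|P|$ gives
\begin{equation}\label{eq:cover}
\cl O(P)=\bigcup_{f\in P}\cl G_f\qquad\text{for all }P\in\Up(F).
\end{equation}
In particular, every $\Lambda(y)$ is nonempty. Call $f$ \emph{wide} if $G_f$ contains an antichain of size $k$.

\begin{claim}\label{claim:lambda}\leavevmode
\begin{enumerate}
\item[(a)] If $y\in O(\up f)$, then $\Lambda(y)\subseteq\up f$. If $y\in G_f$, then $\Lambda(y)=\{f\}$.
\item[(b)] If $y\le z$ and $f\in\Lambda(y)$, then $f\preceq g$ for some $g\in\Lambda(z)$.
\item[(c)] If $h\in\Lambda(y)$ is not wide, then $h$ is the least or the greatest element of $\Lambda(y)$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) If $f\not\preceq g$, then $\up f\cap\up g\subseteq\Sup g$, so $O(\up f)\cap O(\up g)\subseteq O(\Sup g)$. Thus the open set $O(\up f)$ is disjoint from $G_g$, and hence from $\cl G_g$. The second assertion follows from the first and from \eqref{eq:cover} for $P=\Sup f$.

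(b) The upset $\cl O(\up f)$ contains $y$, and hence $z$. Now apply \eqref{eq:cover}.

(c) By Dilworth's theorem, $G_h$ is a finite union of chains. So $y\in\cl C$ for some chain $C\subseteq G_h$. Pick $c\in C$. The closed set $\up c\cup\down c$ contains $C$, so $y$ is comparable with $c$. If $c\le y$, then $y\in O(\up h)$, and $h$ is least in $\Lambda(y)$ by (a). If $y\le c$, then $\down G_h$ is an open neighborhood of $y$. For each $g\in\Lambda(y)$, it meets $G_g$, so some point of $G_g$ lies below a point of $G_h$. By (a) and (b), $g\preceq h$. Thus $h$ is greatest.
\end{proof}

Let $H$ be the set of points of $F$ that lie below or are equal to a wide point. For each wide $g$, fix an antichain $A_g\subseteq G_g$ of size $k$. For $f\in H$, choose a maximal wide point $g_f\succeq f$ and a point $a_f\in A_{g_f}$, making these points $a_f$ pairwise distinct. For $f\notin H$, put $g_f=f$ and choose any $a_f\in G_f$. In both cases $a_f\in G_{g_f}$, and no point strictly above $g_f$ is wide. Let $U=\up\{a_f:f\in F\}$.

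We show that $\Lambda(y)$ has a greatest element for each $y\in U$. If $a_f\le y$, then $y\in O(\up g_f)$, so $\Lambda(y)\subseteq\up g_f$. Let $h$ be maximal in $\Lambda(y)$. If $h=g_f$, then $\Lambda(y)=\{h\}$. Otherwise $h$ is not wide, so it is least or greatest by (c). An element that is both least and maximal is also greatest.

Define $\psi\colon U\to F$ by $\psi(y)=\max\Lambda(y)$. It is stable by (b), and $\psi(a_f)=g_f$ by (a). Suppose that $f\in H$ and $a_{f'}\le a_f$. Then $f'\preceq g_{f'}\preceq g_f$, so $f'\in H$, and $g_{f'}=g_f$ by maximality. Thus $a_{f'}$ and $a_f$ lie in the same antichain, and $f'=f$. Lemma~\ref{lem:lower} now gives $X\onto F$.
\end{proof}

For embeddings that need not preserve the bounds, the condition on the top element disappears.

\begin{corollary}\label{cor:sublattices}
Up to isomorphism, a bounded distributive lattice $A$ has the same finite sublattices as $A^\sigma$. If $A$ is a Heyting algebra, it also has the same finite sublattices as $\overline A$.
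\end{corollary}

\begin{proof}
For a bounded lattice $B$, let $B'$ be $B$ with a new bottom and a new top. A finite lattice $D$ embeds into $B$ iff $D'$ embeds into $B'$ as a bounded lattice. The top of $D'$ is join-irreducible. The operation $B\mapsto B'$ preserves distributive lattices and Heyting algebras, and it commutes with both completions. So the result follows from Theorem~\ref{thm:transfer}, applied to $D'$ and $A'$.
\end{proof}

A Heyting algebra is \emph{well-connected} if its top is join-irreducible, or equivalently, if its Esakia space is rooted. Every subdirectly irreducible Heyting algebra is well-connected.

\begin{corollary}\label{cor:wc}
If a well-connected Heyting algebra $A$ validates a stable si logic $L$, then so does $\overline A$.
\end{corollary}

\begin{proof}
Suppose that $\overline A$ refutes a stable axiom $\gi(F)$ of $L$. Then an upset of the dual space $Y$ of $\overline A$ maps onto $F$. So $Y\onto F$, and $Y\conto F$ by Theorem~\ref{thm:continuous}. Thus $\Up(F)$ embeds into $\overline A$ as a bounded lattice, and hence into $A$ by Theorem~\ref{thm:transfer}. The dual space of $A$ is rooted, so $A$ refutes $\gi(F)$ by Lemma~\ref{lem:refutation}. This is a contradiction.
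\end{proof}

\section{Non-canonical stable logics over \texorpdfstring{$\K$ and $\Kf$}{K and K4}}\label{sec:negative}

In this section we show that Theorem~\ref{thm:main} fails once irreflexive points are allowed. Such points cannot be moved as in the proof of Theorem~\ref{thm:local}, since only irreflexive points can be mapped to them. Takahashi \cite{Tak26} used this rigidity to make a stable formula express connectedness. We follow that idea, but we use connectedness to refute strong completeness. One argument then covers all our examples.

\begin{definition}
A finite frame $F$ is \emph{twinned} if it is the disjoint union of sets $E$, $\{x,x'\}$ and $\{y,y'\}$ with the following properties. We allow the case in which $x=x'$ and $y=y'$.
\begin{enumerate}
\item The relation on $\{x,x',y,y'\}$ is the reflexive closure of $\{(x,x'),(y,y')\}$.
\item There is an automorphism $\sigma$ that fixes $E$ pointwise, swaps $x$ with $y$, and swaps $x'$ with $y'$.
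\item The reflexive points with an irreflexive predecessor are exactly $x,x',y,y'$.
\end{enumerate}
For $j\ge0$, the frame $F[j]$ is obtained by replacing $\{x,x',y,y'\}$ with the fence $W_j=\{u_i,u'_i:0\le i\le j\}$. The relation on $W_j$ is the reflexive closure of
\[
\{(u_i,u'_i):i\le j\}\cup\{(u_{i+1},u'_i):i<j\}.
\]
In both directions, each $u_i$ is related to the points of $E$ as $x$ is, and each $u'_i$ as $x'$ is.
\end{definition}

Let $\widehat F$ be the subframe $E\cup\{x,x'\}$ of $F$. The map $\kappa_j\colon F[j]\to\widehat F$ that fixes $E$ and sends $u_i$ to $x$ and $u'_i$ to $x'$ is stable.

\begin{lemma}\label{lem:fence}
If $F$ is twinned, then no upset of $F[j]$ has a stable surjection onto $F$.
\end{lemma}

\begin{proof}
Suppose that $\phi\colon U\to F$ is such a surjection. The frames $F[j]$ and $F$ have the same irreflexive points, and $\phi$ sends reflexive points to reflexive points. So all irreflexive points lie in $U$, and $\phi$ permutes them. Every point of $W_j$ has an irreflexive predecessor. Hence $W_j\subseteq U$, and $\phi[W_j]\subseteq\{x,x',y,y'\}$ by (3). The reflexive points of $E$ can therefore only be images of reflexive points of $E$, so $\phi$ permutes these as well. It follows that $\phi[W_j]=\{x,x',y,y'\}$. This is impossible, since $W_j$ is connected and $\{x,x',y,y'\}$ is not.
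\end{proof}

\begin{lemma}\label{lem:noncompact}
Let $F$ be a rooted twinned frame, and let $M$ be a logic containing $\Dia^{m+1}p\to\Dia^{\le m}p$. If every $F[j]$ is a rooted $M$-frame, then $L=M+\gamma^m(F)$ is not strongly Kripke complete.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:refutation} and~\ref{lem:fence}, every $F[j]$ validates $L$. Take variables $p_f$ for $f\in\widehat F$, and further variables $s,q_0,q_1,\dots$. Put $t=p_x\lor p_{x'}$. Let $\Delta$ consist of $\delta_{\widehat F}$ and, for all $i\geq0$, the formulas
\[
q_i\to t,\qquad q_i\to\Box(t\to q_{i+1}),\qquad t\land\Dia q_i\to q_{i+1},\qquad s\to\lnot q_i.
\]
Let $\Theta$ consist of the $p_e$ for $e\in E$, and of $p_f\land q_0$ and $p_f\land s$ for $f\in\{x,x'\}$. Put
\[
\Gamma=\{\Box^{\le m}\chi:\chi\in\Delta\}\cup\{\Dia^{\le m}\chi:\chi\in\Theta\}.
\]

On $F[j]$, interpret $p_f$ by $\kappa_j^{-1}(f)$, $q_i$ by $\{u_l,u'_l:l\le\min(i,j)\}$, and $s$ by $\{u_j,u'_j\}$. A root then satisfies all of $\Gamma$, except the formulas $\Box^{\le m}(s\to\lnot q_i)$ with $i\ge j$. So every finite subset of $\Gamma$ is satisfiable on an $L$-frame, and $\Gamma$ is $L$-consistent.

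Suppose that $\Gamma$ is true at a point $v$ of a model on an $L$-frame. On $X=R^{\le m}[v]$, the variables $p_f$ define a stable map $\kappa\colon X\to\widehat F$. Let $B$ be the truth set of $t$ in $X$, and let $Q\subseteq B$ be the union of the truth sets of the $q_i$ in $X$. By $\Delta$, there is no edge in either direction between $Q$ and $B\setminus Q$.

Define $\phi\colon X\to F$ to be $\sigma\circ\kappa$ on $B\setminus Q$ and $\kappa$ elsewhere. The two maps agree outside $B$. So, for every edge of $X$, one of them agrees with $\phi$ at both ends. Hence $\phi$ is stable. It is surjective by $\Theta$, since no point satisfying $s$ lies in $Q$. By Lemma~\ref{lem:refutation}, the frame refutes $\gamma^m(F)$, a contradiction.
\end{proof}

We apply this first to the frames $F_n$ ($n\ge1$) of \cite{Tak26}. The frame $F_n$ has reflexive points $r,x,x',y,y'$ and irreflexive points $b,c,a_1,\dots,a_n$. Its relation is the transitive closure of these loops and of the edges
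\begin{gather*}
r\to a_n\to\dots\to a_1,\qquad a_1\to x\to x',\qquad a_1\to y\to y',\\
x\to c,\qquad y\to c,\qquad r\to b,\qquad b\to x',\qquad b\to y'.
\end{gather*}
We add a smaller frame $F_0$. It has reflexive points $r,x,y$ and one irreflexive point $b$, and is the transitive closure of these loops and of $r\to b$, $b\to x$, $b\to y$.

\begin{theorem}\label{thm:K4}
For all $m\ge1$ and $n\ge0$, the $\Km$-stable logic $\Km+\gamma^m(F_n)$ is not strongly Kripke complete. Hence it is neither canonical nor elementary.
\end{theorem}

\begin{proof}
The logic is $\Km$-stable by Fact~\ref{fact:stable}. The frame $F_n$ is twinned, and $r$ is a root of each $F_n[j]$. By Lemma~\ref{lem:noncompact}, it remains to check that $F_n[j]$ is transitive.

Let $z\mathrel{R}z'\mathrel{R}z''$ in $F_n[j]$. If $z$ or $z''$ lies in $E$, then $z\mathrel{R}z''$, because $F_n$ is transitive and $\kappa_j$ reflects the edges with an end in $E$. Otherwise $z'\in W_j$ as well, since no point of $E$ has both a predecessor and a successor in $W_j$. The relation on $W_j$ is transitive, so again $z\mathrel{R}z''$.
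\end{proof}

For $n\ge1$, this proves the conjecture in \cite[Section~5]{Tak26}. The case $n=0$ shows that a single irreflexive point is enough for Theorem~\ref{thm:main} to fail.

Stable formulas are not available over $\K$ in general. We avoid this difficulty by working above a $\K$-stable logic in which $\Box^2$ is the universal modality on rooted frames.

\begin{theorem}\label{thm:K}
There are infinitely many finitely axiomatizable $\K$-stable logics that are not strongly Kripke complete, and hence are neither canonical nor elementary.
\end{theorem}

\begin{proof}
Let $M$ be axiomatized over $\K$ by the Sahlqvist formulas
\[
\Box^2p\to p,\qquad\Dia^2p\to\Box^2\Dia^2p,\qquad\Box^2p\to\Box p.
\]
A frame or modal space validates $M$ iff $R^2$ is an equivalence relation containing $R$. In particular, $\Dia^3p\to\Dia^{\le2}p\in M$.

For $n\ge1$, let $H_n$ have points $e_1,\dots,e_n,x,y$, with all pairs related except $(x,y)$, $(y,x)$ and the pairs $(e_i,e_i)$. This frame is twinned, with $x=x'$ and $y=y'$. The relation $R^2$ is universal on $H_n$ and on every $H_n[j]$, so these are rooted $M$-frames. By Lemma~\ref{lem:noncompact}, the logic $L_n=M+\gamma^2(H_n)$ is not strongly Kripke complete.

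To see that $L_n$ is $\K$-stable, let $\mathcal S$ be the class of modal spaces $X$ on which $R^2$ is universal and for which $X\conto H_n$ fails. Both conditions pass to continuous stable images. By Lemma~\ref{lem:refutation}, every member of $\mathcal S$ validates $L_n$. Conversely, a formula outside $L_n$ is refuted at a point $v$ of some modal space validating $L_n$. The closed upset $R^2[v]$ also refutes this formula, and it belongs to $\mathcal S$ by Lemma~\ref{lem:refutation}. Thus $L_n$ is the logic of $\mathcal S$.

Finally, $H_n$ refutes $L_n$, while for $n'>n$ it validates $L_{n'}$, being too small to map onto $H_{n'}$. So the logics $L_n$ are pairwise distinct.
\end{proof}

\section{Conclusion}

We proved that stability implies first-order definability and canonicity over $\Sf$ and $\Int$, and that it does not even imply strong Kripke completeness over $\K$ and $\Kf$. The positive results come from a single principle about order-preserving surjections, which also controls the finite sublattices of canonical extensions and MacNeille completions.

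Two questions remain. First, the sentences $\alpha_F$ are not obtained by the Sahlqvist method, and we do not know whether every $\Sf$-stable logic has a Sahlqvist axiomatization. Second, both elementary and non-elementary logics occur among the logics $\Kf+\gamma(F)$. It would be interesting to know whether one can decide, given $F$, which case holds.

\end{document}
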